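\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\D}{\mathbb D}
\newcommand{\Var}{\operatorname{Var}}

\title{Exact variance and large deviations for winding angles of
polychromatic arms in critical planar percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Condition critical site percolation on the triangular lattice to have
$k\ge2$ disjoint arms across the annulus $A(l,n)$, with prescribed colors
that are not all equal. We show that the winding angle $\theta_n$ of the arms
has variance $(6/k^2+o(1))\log n$ and satisfies a Berry--Esseen bound, and
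that $E[e^{s\theta_n}]=n^{3s^2/k^2+o(1)}$ for every real $s$. The constant
$6/k^2$ was predicted by Wieland and Wilson and was known only for $k=2$.
The same results hold for the multi-arm incipient infinite cluster measures.

\medskip\noindent
\textbf{Keywords:} critical percolation; arm events; winding angle; central
limit theorem; large deviations; SLE.
\quad\textbf{MSC:} 60K35; 82B43.
\end{abstract}

\section{Introduction}

Color each site of the triangular lattice black or white with probability
$1/2$, independently. This is critical site percolation. Much of its
large-scale geometry is encoded in arm events, which ask for several disjoint
monochromatic paths across a long annulus. When both colors are present, the
probability of $k$ arms decays with exponent $(k^2-1)/12$, as Smirnov and
Werner proved in \cite{SW}.

We study how such arms turn around the origin. Beffara and Nolin \cite{BN}
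used winding angles to separate the monochromatic exponents from the
polychromatic ones, and they expected a central limit theorem. Yao \cite{Y13}
proved one for an even number of alternating arms, with a variance of order
$\log n$ whose constant was not identified. Wieland and Wilson \cite{WW}
predicted the constant $\kappa/k^2$ for $k$ strands of SLE$_\kappa$, which is
$6/k^2$ for percolation; see also Duplantier and Binder \cite{DB}. In
\cite{Y18}, Yao obtained the value $3/2$ for two arms and stated the value
$3/8$ for four arms as a conjecture. To our knowledge no other case has been
settled. Here we treat every $k\ge2$ and every polychromatic color sequence,
and we also find the large deviations.

The sites are the points $x+ye^{i\pi/3}$ with $x,y\in\mathbb Z$, and each site
is identified with the hexagon centered at it. For real $x,y$ put
$\|x+ye^{i\pi/3}\|=\max\{|x|,|y|\}$. Let $B(r)$ be the set of sites with
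$\|z\|\le r$, let $\partial B(r)$ be the boundary curve of the union of their
hexagons, and set $A(r,R):=B(R)\setminus B(r)$. An \textbf{arm} of $A(r,R)$ is
a monochromatic path of hexagons of $A(r,R)$ from $\partial B(r)$ to
$\partial B(R)$. Given a sequence $\sigma$ of $k$ colors, $\cA_\sigma(r,R)$ is
the event that there are $k$ disjoint arms whose colors, in counterclockwise
cyclic order, are $\sigma$. We call $\sigma$ \textbf{polychromatic} if it
contains both colors.

The \textbf{winding angle} $\theta(\gamma)$ of a curve avoiding $0$ is the
increment of a continuous argument along it. Fix $l\ge0$ such that $B(l)$ has
at least $k$ neighbors. Let $\theta_n$ be the winding angle of one arm of
$A(l,n)$, chosen by any rule that depends only on the colors in $A(l,n)$. When
both colors cross the annulus, the rule affects $\theta_n$ only by a bounded
amount. Write $\Phi$ for the standard normal distribution function.

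\begin{theorem}\label{main}
Let $\sigma$ be polychromatic, of length $k\ge2$. Condition on
$\cA_\sigma(l,m)$, where $m\ge n$, and put $a_n:=\sqrt{\Var[\theta_n]}$. The
following hold as $n\to\infty$, uniformly in $m\ge n$.
\begin{enumerate}
\item[(i)] $E[\theta_n]=O(1)$ and
$a_n^2=\left(\dfrac{6}{k^2}+o(1)\right)\log n$.
\item[(ii)] $\sup_x|P(\theta_n/a_n\le x)-\Phi(x)|=O(1/\sqrt{\log n})$.
\item[(iii)] For every real $s$, $E[e^{s\theta_n}]=n^{3s^2/k^2+o(1)}$.
\item[(iv)] If $x_n/\sqrt{\log n}\to\infty$ and $x_n=O(\log n)$, then
\[
P(\pm\theta_n\ge x_n)=\exp\left(-(1+o(1))\frac{k^2x_n^2}{12\log n}\right).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The setting of \cite{Y13} is $m=n$ with $\sigma$ alternating. That paper draws
the lattice on $\mathbb Z^2$, which changes winding angles by a bounded
amount. For $k=4$, part (i) gives the constant conjectured in \cite{Y18}, where
discs are used in place of boxes. Even the central limit theorem appears to be
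new for general $\sigma$, and (ii)--(iv) appear to be new for every $k$.
Unlike \cite{Y13}, we use conformal invariance, and we make no claim for bond
percolation on $\mathbb Z^2$. We obtain no rate for the $o(1)$ terms.
\end{remark}

\begin{remark}
By (iv) and \cite{SW}, for $x>0$ the probability of $\cA_\sigma(l,n)$ with
winding angle at least $x\log n$ is $n^{-(k^2-1)/12-k^2x^2/12+o(1)}$. For
$k=3$ this agrees with the dimension $4/3-3x^2/4$ predicted in \cite{DB} for
the points of the external perimeter with spiraling rate $x$.
\end{remark}

\begin{remark}
Related results are known for other curves. Schramm \cite{Sch} computed the
winding of radial SLE by comparing it with the driving function.
Berestycki, Lis, Liu and Peltola \cite{BLLP} recently confirmed the prediction
$\kappa/k^2$ in the setting of uniform spanning tree branches, where
$\kappa=2$. Exponential weights in the driving functions also appear in the
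multiradial SLE with spiral of Huang, Peltola and Wu \cite{HPW}. We need only
a single SLE curve.
\end{remark}

\emph{Idea of the proof.} We compute exponential moments first and deduce the
variance from them. Color switching \cite{ADA,SW} turns $k$ arms into one
interface together with $k-2$ crossings of its complement. Following the
scheme of \cite{SW}, this leads to a radial SLE$_6$ expectation. We evaluate it
with a version of the martingale of Lawler, Schramm and Werner \cite{LSW},
twisted by the winding. Separation and gluing in the style of Kesten \cite{K}
then give (iii).

An error $n^{o(1)}$ in (iii) says nothing about the variance by itself. We
therefore show that $E[e^{s\theta_n}]$, after a bounded modification of
$\theta_n$, has no zeros in a fixed complex neighborhood of $0$. As in Bryc
\cite{Bryc}, one may then differentiate the limit. The absence of zeros comes
from an exact renewal structure for the interfaces. It is built with the
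splitting trick of Athreya and Ney \cite{AN}, and it replaces the couplings of
Garban, Pete and Schramm \cite{GPS} used in \cite{Y13,Y18}.

The uniformity in $m$ gives a result for incipient infinite clusters. Let
$\nu_\sigma$ be any subsequential weak limit of $P(\cdot\,|\,\cA_\sigma(l,m))$
as $m\to\infty$. For alternating $\sigma$ this is the multi-arm IIC measure of
Damron and Sapozhnikov \cite{DS}.

\begin{corollary}\label{iic}
For every polychromatic $\sigma$, statements (i)--(iv) hold under $\nu_\sigma$.
In particular $\theta_n/\sqrt{(6/k^2)\log n}\to_d N(0,1)$.
\end{corollary}

The letters $c,C$ stand for positive constants whose values vary. They may
depend on $k$, $l$ and on parameters that have been fixed. We write
$f\asymp g$ if $cg\le f\le Cg$, and $D(z,r)$ for an open Euclidean disc, with
$\D=D(0,1)$. If $l=0$, then $l$ is read as $1$ in ratios of radii.

\section{Preliminary results}

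Let $p:=2\lfloor k/2\rfloor$. Let $\sigma^*$ consist of $p$ alternating colors
starting with black, followed by one more white if $k$ is odd. Put
$\alpha(r,R):=P(\cA_{\sigma^*}(r,R))$, with $\alpha(r,R)=1$ if the annulus is
empty. A \textbf{quad} is a simply connected domain whose boundary is divided
into two opposite ends (top and bottom) and two sides. A crossing joins the
ends. We use the FKG, BK and Reimer \cite{R} inequalities, RSW theory, and the
following known facts.

\begin{enumerate}
\item[(F1)] The probability that $A(r,R)$ has an arm is at most $C(r/R)^c$.
For $l\le r\le\rho\le R$ we have $\alpha(r,R)\ge c(r/R)^\beta$ for some
$\beta<\infty$, and $\alpha(r,R)\asymp\alpha(r,\rho)\alpha(\rho,R)$
\cite[Section 4]{N}.
\item[(F2)] Three disjoint arms of alternating colors cross a half-annulus of
radii $r<R$, bounded by a lattice line, with probability at most $C(r/R)^2$
\cite[Theorem 24]{N}.
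\item[(F3)] In a quad made of hexagons, the probability of $j$ disjoint
crossings with prescribed colors in a prescribed order does not depend on the
colors \cite{ADA}, \cite[Remark 2]{SW}.
\item[(F4)] The exploration path in $\D$ from $1$ to $-1$ converges in law to
chordal SLE$_6$ as the mesh tends to $0$, uniformly up to reparametrization
\cite{Smi,CN}. Until it disconnects $0$ from $-1$, this curve is a time change
of radial SLE$_6$ \cite[Theorem 4.1]{LSW}.
\item[(F5)] Take a piecewise smooth Jordan quad whose ends are at extremal
distance $L$. As the mesh tends to $0$, the probability of $j\ge1$ disjoint
black crossings converges to a nonincreasing function $\psi_j(L)$, and
$\psi_j(L)\asymp e^{-\pi j(j+1)L/6}$ \cite[Section 3]{SW}. (The argument there
is written for half-annuli. It expresses the event through the exploration
path, so it applies to any such quad.)
\end{enumerate}

An \textbf{interface path} is a simple path in the hexagonal lattice each of
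whose edges separates a black hexagon from a white one. An \textbf{interface of
$A(r,R)$} is an interface path that runs through the annulus from
$\partial B(r)$ to $\partial B(R)$ and meets these curves only at its
endpoints, called its \textbf{tips}. Let $H(\gamma)$ be the set of hexagons
having an edge on $\gamma$. Lifting to the universal cover shows that two
disjoint curves crossing $A(r,R)$ have winding angles differing by at most
$C$. So if there is an interface, all arms and interfaces of the annulus have
the same winding angle up to $C$.

A \textbf{family} in $A(r,R)$ is a tuple $\Gamma=(\gamma_1,\dots,\gamma_p)$ of
disjoint paths, in counterclockwise order, with the following properties.
\begin{itemize}
\item In some coloring they are all interfaces of $A(r,R)$, with black on the
left of $\gamma_i$ for odd $i$ and on its right for even $i$.
\item If $k$ is odd, $H(\gamma_p)$ and $H(\gamma_1)$ share no white hexagon.
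\end{itemize}
We say that $\Gamma$ is \textbf{present} in a configuration $\omega$ if the
hexagons of $H(\Gamma):=\bigcup_i H(\gamma_i)$ have these colors. This has
probability $w(\Gamma):=2^{-|H(\Gamma)|}$. Define
\[
Z_s(r,R):=\sum_\Gamma w(\Gamma)e^{s\theta(\gamma_1)},\qquad
\mu_{r,R}(d\omega,\Gamma):=
\frac{1_{\{\Gamma\text{ present}\}}P(d\omega)}{Z_0(r,R)} .
\]
For $r\le a<b\le R$, the \textbf{restriction} of $\Gamma$ to $A(a,b)$ is
obtained by stopping each curve at its first visit to $\partial B(b)$ and
keeping the part after its last earlier visit to $\partial B(a)$. It is again
a family. Given $\omega$, a present family is determined by any of its
restrictions.

We first bound windings by local quantities. Let $X_j$ be the largest number
of arcs of interface paths that have disjoint interiors, have diameter at
least $2^j/10$, and lie in $\{2^{j-2}\le\|z\|\le2^{j+3}\}$. Let $X[a,b]$ be
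the sum of $1+X_j$ over those $j$ for which $2^j$ is within a factor $8$ of
the interval $[a,b]$. Part (b) below adapts an argument of Aizenman \cite{A}.

\begin{lemma}\label{wind}
(a) An interface path whose endpoints lie on or between $\partial B(a)$ and
$\partial B(b)$ satisfies $|\theta|\le CX[a,b]$, even if it leaves $A(a,b)$.

(b) For every $t>0$ and every finite set $\mathcal J$,
$E[\exp(t\sum_{j\in\mathcal J}(1+X_j))]\le C(t)^{|\mathcal J|}$.
\end{lemma}

\begin{proof}
(a) By cutting the path at its first visits to the intermediate dyadic levels,
we may assume that both endpoints lie in $\{2^j\le\|z\|\le2^{j+1}\}$. Join
them in this region by a simple curve $\zeta$ that meets the path finitely
often and along which the argument is monotone and changes by at most $\pi$.
Cut the path where it meets $\zeta$. Each piece, closed by an arc of $\zeta$,
is a Jordan curve, so it has winding angle $0$ or $\pm2\pi$. In the second
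case the piece itself winds by at least $\pi$, so it begins with an arc of the
kind counted by $X_j$. Hence $|\theta|\le\pi+2\pi X_j$.

(b) Fix a large $h$ and cover the region defining $X_j$ by $O(h^2)$ points $z$
of a grid of mesh $\rho=2^j/h$. If $\rho$ is bounded, then $X_j\le C(h)$.
Otherwise let $Y_z$ be the number of interface strands crossing
$D(z,2\rho)\setminus D(z,\rho)$. Consecutive strands enclose a monochromatic
crossing, so $Y_z$ has a uniform exponential tail by RSW and BK. Each arc
counted by $X_j$ crosses at least $ch$ of these annuli, so
$chX_j\le\sum_zY_z$. The $Y_z$ have a bounded range of dependence. H\"older's
inequality therefore gives $E[e^{c'hX_j}]\le C^{h^2}$ with $c'$ independent of
$h$. Thus $X_j$ has all exponential moments, uniformly in $j$. The $X_j$ also
have a bounded range of dependence, and a second use of H\"older's inequality
gives (b).
\end{proof}

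Let $u=R/r$ be large. The number of present families in $A(r,R)$ and the
factor $e^{s\theta(\gamma_1)}$ are both at most $e^{tX[r,R]}$ for some
$t=t(s)$. Given $t$ and $\Lambda$, we call an event $\mathcal E$
\textbf{negligible} if $E[e^{2tX[r,R]};\mathcal E]\le u^{-\Lambda}$. Such an
event contributes at most $u^{-\Lambda}$ to $Z_s(r,R)$. By Cauchy--Schwarz and
Lemma \ref{wind}(b), $\mathcal E$ is negligible when $P(\mathcal E)$ is less
than a large enough power of $1/u$. By Markov's inequality, for all
$t,\Lambda,\varepsilon>0$ there is then $\eta>0$ such that
\begin{equation}\label{negl}
\Big\{\sum_{j\in\mathcal J}(1+X_j)>\varepsilon\log u\Big\}
\text{ is negligible whenever }|\mathcal J|\le\eta\log u .
\end{equation}

Next we remove the dependence on $\sigma$. Rotate $\sigma$ so that $\sigma_1$
is black and $\sigma_k$ is white. Call an interface $\gamma$ of $A(r,R)$
\textbf{$\sigma$-good} if it has black on its left and
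$A(r,R)\setminus H(\gamma)$ contains $k-2$ disjoint arms of colors
$\sigma_2,\dots,\sigma_{k-1}$, in counterclockwise order from $\gamma$. A white
arm followed by a black arm encloses an interface with black on its left. So
$\cA_\sigma(r,R)$ occurs if and only if there is a $\sigma$-good interface. At
most one component of $A(r,R)\setminus H(\gamma)$ touches both boundaries, and
it is a quad. By (F3),
\[
v(\gamma):=P(\gamma\text{ is $\sigma$-good})
\]
does not depend on $\sigma$. Let $N$ be the largest number of disjoint arms.

\begin{lemma}\label{switch}
Let $R/r\ge K_0$, a large constant. On $\cA_\sigma(r,R)$, select a
$\sigma$-good interface uniformly at random. Its conditional law, and the law
of $\gamma_1$ under $\mu_{r,R}$, both have density $1+O((r/R)^c)$ with respect
to $v/\sum_\gamma v(\gamma)$. Moreover, for real $s$ and $f=f(\omega)\ge0$,
\begin{gather}
\sum_\gamma v(\gamma)e^{s\theta(\gamma)}\le Z_s(r,R),\qquad
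Z_0(r,R)\asymp\alpha(r,R),\label{vZ}\\
P(N>k\,|\,\cA_{\sigma^*}(r,R))\le C(r/R)^c,\qquad
\mu_{r,R}[f]\le C\,E[f^2\,|\,\cA_{\sigma^*}(r,R)]^{1/2}.\label{CS}
\end{gather}
If $f$ depends only on the colors in $A(a,b)$, then
\begin{equation}\label{local}
\mu_{r,R}[f]\le C(b/a)^{\beta/2}E[f^2]^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\gamma$ is $\sigma$-good and $N\ge k+t$. Of $N$ disjoint arms,
only the two closest to $\gamma$ can meet $H(\gamma)$. So the quad has at least
$k-2+t$ disjoint crossings. A maximal collection of crossings has, in each
cluster of the quad, at least as many members as any other collection. It
therefore contains crossings of colors $\sigma_2,\dots,\sigma_{k-1}$ and $t$
further ones. By Reimer's inequality and (F1),
\begin{equation}\label{tail}
P(N\ge k+t\,|\,\gamma\text{ is $\sigma$-good})\le(C(r/R)^c)^t .
\end{equation}
If $\cA_\sigma$ occurs and $N=k$, the interfaces correspond to the color
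changes of $\sigma$. The number of $\sigma$-good ones is then the number
$d_\sigma$ of rotations fixing $\sigma$. So $\gamma$ is selected with
probability $v(\gamma)(d_\sigma^{-1}+O((r/R)^c))$.

If $\Gamma$ is present, then $\gamma_1$ is $\sigma^*$-good, because the left
sides of $\gamma_2,\dots,\gamma_{k-1}$ contain the required arms. Conversely,
if $\gamma$ is $\sigma^*$-good, choosing interfaces between its arms gives a
present family with $\gamma_1=\gamma$. This family is unique when $N=k$. In
general there are at most $N$ interfaces, hence at most $N^p$ families. By
\eqref{tail},
\[
v(\gamma)\le\sum_{\Gamma:\gamma_1=\gamma}w(\Gamma)\le(1+C(r/R)^c)v(\gamma).
\]
This proves the statements on densities and \eqref{vZ}. Summing \eqref{tail}
over $\gamma$ gives the first part of \eqref{CS} and
$E[N^{2p}\,|\,\cA_{\sigma^*}]\le C$. The second part follows by
Cauchy--Schwarz. Finally, independence and (F1) give
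$E[f^2\,|\,\cA_{\sigma^*}]\le C(b/a)^\beta E[f^2]$ when $f$ depends only on
$A(a,b)$.
\end{proof}

A tip $z\in\partial B(\rho)$ of a curve $\gamma_i$ in a family is
\textbf{$\delta$-isolated} if three conditions hold:
\begin{itemize}
\item $z$ is at distance at least $2\delta\rho$ from the corners of $B(\rho)$;
\item no other curve of the family meets $D(z,\delta\rho)$;
\item the part of $\gamma_i$ between $z$ and any of its points in
$D(z,\delta\rho)$ stays in $D(z,\rho/10)$.
\end{itemize}
From now on families live in annuli of ratio at least $4$. Let
$Z_s^\delta(r,R)$ be the part of $Z_s(r,R)$ coming from families with all tips
$\delta$-isolated.

\begin{lemma}\label{isol}
For small $\delta$ and $\rho\ge1/\delta$ there is an event, determined by
$A(\rho/2,2\rho)$ and of probability at most $C\delta^c$, outside which every
tip on $\partial B(\rho)$ of every present family is $\delta$-isolated.
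\end{lemma}

\begin{proof}
A tip within $2\delta^{1/4}\rho$ of a corner produces an arm from there to
distance $\rho/10$, which has probability at most $C\delta^c$. If any other
tip $z$ is not isolated, two interface strands cross a half-annulus around $z$
with radii $\delta\rho$ and $\delta^{1/4}\rho$. This gives three alternating
arms. Cover $\partial B(\rho)$ by $O(1/\delta)$ discs and apply (F2). The
probability is at most $C\delta^{-1}\delta^{3/2}$.
\end{proof}

It is convenient to round winding angles. With
$\operatorname{Arg}\in[0,2\pi)$, set
\[
\tilde\theta(\gamma):=\theta(\gamma)-\operatorname{Arg}(\text{end of }\gamma)
+\operatorname{Arg}(\text{start of }\gamma)\in2\pi\mathbb Z .
\]
This is additive under concatenation, and $|\tilde\theta-\theta|<2\pi$.

\begin{lemma}\label{glue}
Let $\Gamma$ and $\Gamma'$ be families in $A(r,a)$ and $A(b,R)$, where
$b\ge4a$ and $a\ge a_0(\delta)$. Assume that their tips on $\partial B(a)$ and
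$\partial B(b)$ are $\delta$-isolated. Given that both are present, the
following has probability at least $c(\delta)(a/b)^{\beta'}$, where $\beta'$
depends only on $k$.

Each $\gamma_i$ continues into $\gamma_i'$ by an interface path in
$A(a/2,2b)$, and the joined curves form a family in $A(r,R)$. All subpaths of
the joining paths have winding angle at most $C$ in absolute value, and the
first joining path has $\tilde\theta=0$.
\end{lemma}

\begin{proof}
Let $z_i,z_i'$ be the tips. Choose disjoint curves $\zeta_i$ in $A(a,b)$ from
$z_i$ to $z_i'$, with bounded variation of the argument and with
$\tilde\theta(\zeta_1)=0$. We take them straight near the tips and
$c\delta\rho$ apart at each scale $\rho$, and $c\rho$ apart when
$2a\le\rho\le b/2$.

Lay a black corridor and a white corridor along the two sides of $\zeta_i$,
matching the colors on the two sides of $\gamma_i$. Near $z_i$, each corridor
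turns away from $\zeta_i$ and follows a circle around $z_i$ until it has
traversed $A(r,a)$. Use radius $\delta a/4$ for black and $\delta a/2$ for
white, and do the same near $z_i'$. The $2p$ corridors can be taken disjoint.
We ask that each contain a path of its own color from one extremity to the
other, where hexagons of $H(\Gamma)\cup H(\Gamma')$ count as having either
color. By RSW and FKG this has probability at least $c(\delta)(a/b)^{\beta'}$.

Follow one of these paths towards $z_i$ until it first meets $H(\Gamma)$. By
isolation it meets $H(\gamma_i)$, so it gives a curve that leaves $\zeta_i$ and
arrives on $\gamma_i$. Together with the terminal piece of $\gamma_i$ and a
piece of $\zeta_i$, this curve forms a loop in $D(z_i,a/10)$. The loop cannot
separate the start of $\gamma_i$ from the end of $\zeta_i$. Hence the path
arrives on the side from which it left, which is the side of its own color.

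Thus the black sides of $\gamma_i$ and $\gamma_i'$ are connected, and so are
the white sides. The continuation of $\gamma_i$ is trapped between these two
\emph{flanks} and must join $\gamma_i'$. It stays in the union of a
neighborhood of $\zeta_i$ with $D(z_i,a/10)$ and $D(z_i',b/10)$, which gives
the claims on windings. For odd $k$, the white flanks of the last curve and of
the first curve are disjoint. They give two disjoint arms between these
curves, so the curves share no white hexagon.
\end{proof}

The same construction prolongs a family with isolated tips along any disjoint
corridors of bounded geometry, at a cost $c(\delta)$.

The last lemma lets us apply (F5) in rough quads. For one crossing it is a
standard continuity estimate; see Schramm and Smirnov \cite{SS}.

\begin{lemma}\label{collar}
Let $Q$ be a quad made of hexagons in which every top--bottom curve has
diameter at least $d$. Let $\mathcal C$ be a union of curves in $Q$, each of
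diameter at most $\varepsilon$ and ending on the right side, where
$\varepsilon\ge1$. The probability that $Q$ has $j$ disjoint black crossings,
but no $j$ such crossings avoiding $\mathcal C$, is at most
$Cj(\varepsilon/d)^c$.
\end{lemma}

\begin{proof}
Assume $\varepsilon<d/3$. Let $\ell_1,\ell_2,\dots$ be the successive leftmost
black crossings. Condition on $\ell_1,\dots,\ell_{i-1}$ and suppose that they
avoid $\mathcal C$. It suffices to bound the probability that $\ell_i$ exists
and meets $\mathcal C$.

Each curve of $\mathcal C$ is far from the top or far from the bottom, in the
sense that every curve in $Q$ joining it to that end has diameter at least
$d/3$. By symmetry we may assume that all of them are far from the bottom.
Search for $\ell_i$ with the exploration path started at the top left corner
of the remaining quad. If $\ell_i$ exists, this path reveals all its hexagons.
Stop when a hexagon meeting $\mathcal C$ is first revealed.

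The white side of the exploration path, together with a curve of
$\mathcal C$, now forms a barrier between the two sides. Below the barrier
nothing has been revealed, except within distance $O(\varepsilon)$ of the tip.
The crossing $\ell_i$ must pass the barrier within distance $O(\varepsilon)$
of the tip and then reach the bottom through unrevealed hexagons. By RSW this
has probability at most $C(\varepsilon/d)^c$.
\end{proof}

\section{Proof of theorem}

For real $s$, set
\[
\lambda=\lambda(s):=\frac{k^2-1}{12}-\frac{3s^2}{k^2},\qquad
\chi:=\frac{(k-1)(k-2)}6,\qquad q:=\frac{k-1}3 .
\]
We begin in the continuum. Let $\gamma$ be chordal SLE$_6$ in $\D$ from $1$ to
$-1$. For $r<1/10$, let $\tau$ be its hitting time of $\{|z|\le r\}$. On
$\{\tau<\infty\}$, let $\theta$ be the winding angle of $\gamma[0,\tau]$ and
$D_\tau$ the component of $0$ in $\D\setminus\gamma[0,\tau]$. Let
$g:D_\tau\to\D$ be the conformal map with $g(0)=0$ and $g'(0)>0$. Let
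$I:=\{e^{ix}:|x-\pi|\le1/10\}$, and let $\Delta$ be the length of $g(I)$.
Define
\[
\mathcal G:=\{\tau<\infty,\ \gamma[0,\tau]\cap I=\emptyset\},\qquad
\mathcal G':=\{\tau<\infty,\ \gamma[0,\tau]\cap D(-1,1/2)=\emptyset\}.
\]
When $k=2$ we take $\mathcal G:=\{\tau<\infty\}$ instead, and $\Delta^\chi=1$.

\begin{lemma}\label{sle}
For real $s$ and $\varepsilon>0$ there are $c,C$, independent of $r$, such that
\[
E[e^{s\theta}\Delta^\chi;\mathcal G]\ge cr^{\lambda},\qquad
E[e^{s\theta}\Delta^\chi;\mathcal G']\le Cr^{\lambda-\varepsilon}.
\]
\end{lemma}

\begin{proof}
On $\{\tau<\infty\}$ the curve does not disconnect $0$ from $-1$ by time
$\tau$. By (F4) we may use the radial Loewner chain $g_t$, with $g_t'(0)=e^t$
and driving function $W_t=\sqrt6B_t$. Koebe's theorem gives
$r\le e^{-\tau}\le4r$. Write $g_t(e^{ix})=e^{ih_t(x)}$ and $Y_t=h_t(x)-W_t$.
Until $Y$ leaves $(0,2\pi)$,
\[
dY_t=\cot(Y_t/2)\,dt-dW_t,\qquad
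\partial_t\log h_t'(x)=-\frac1{2\sin^2(Y_t/2)} .
\]

We first show that $|\theta-W_\tau|\le C$. A Euclidean disc contained in a
simply connected domain is hyperbolically convex \cite{J}, so $g$ is starlike
on $D(0,r)$. By the Herglotz representation of starlike functions, the branch
$U(z)$ of $\arg(g(z)/z)$ with $U(0)=0$ satisfies $|U|\le\pi$ on $D(0,r)$. Also
$U(-1)=h_\tau(\pi)-\pi=W_\tau+O(1)$. Follow the hyperbolic geodesic of $D_\tau$
from $-1$ towards $0$ until it meets $\{|z|=r\}$, at a point $z_0$. Since
$\arg g$ is constant along it, its winding angle is
$U(-1)-U(z_0)=W_\tau+O(1)$. It crosses the same annulus as $\gamma[0,\tau]$
and is disjoint from it, which proves the claim.

Take $x=\pi$. For a smooth function $\Psi$, It\^o's formula shows that
$e^{sW_t}h_t'(\pi)^\chi\Psi(Y_t)$ has drift
$e^{sW_t}h_t'(\pi)^\chi(\mathcal L\Psi)(Y_t)$, where
\[
\mathcal L\Psi=3\Psi''+\Big(\cot\frac y2-6s\Big)\Psi'
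+\Big(3s^2-\frac{\chi}{2\sin^2(y/2)}\Big)\Psi .
\]
Using $\chi=q(3q-1)/2$ and $3q/4+\chi/2=(k^2-1)/12$, one checks that
\[
F(y):=\sin(y/2)^q\,e^{(k-1)sy/k}
\quad\text{satisfies}\quad\mathcal LF=-\lambda F .
\]

For the upper bound, let $F_1(y):=2-\sin(y/2)$. Then
$\mathcal LF_1\to-\infty$ at both ends of $(0,2\pi)$. So for small $\eta>0$
the function $\Psi=F+\eta F_1$ satisfies $\Psi\ge\eta$ and
$\mathcal L\Psi\le-(\lambda-\varepsilon)\Psi$. The process
$e^{(\lambda-\varepsilon)t+sW_t}h_t'(\pi)^\chi\Psi(Y_t)$ is thus a positive
local supermartingale. Fatou's lemma gives
$E[e^{sW_\tau}h_\tau'(\pi)^\chi;\mathcal G']\le Cr^{\lambda-\varepsilon}$. On
$\mathcal G'$, reflection extends $g$ univalently to $D(-1,1/4)$. Hence
$\Delta\le Ch_\tau'(\pi)$ by the distortion theorem, and the upper bound
follows.

For the lower bound with $k\ge3$, let $Y^1<Y^2$ be the processes attached to
the endpoints of $I$. Put $\Delta_t=Y_t^2-Y_t^1$ and $x_i=\cot(Y_t^i/2)$, and
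define
\[
M_t:=e^{\lambda t+sW_t}\sqrt{F(Y_t^1)F(Y_t^2)}\,\sin(\Delta_t/2)^\chi .
\]
We have $d\log\sin(\Delta_t/2)=-\frac12(1+x_1x_2)\,dt$. The drift of $M$,
divided by $M$, is therefore
\begin{align*}
&\lambda+\frac12\sum_{i=1}^2\Big(\frac q2x_i^2+\frac{3qs}kx_i
-\frac{3q}4(1+x_i^2)\Big)-\frac\chi2(1+x_1x_2)
+3\Big(\frac sk-\frac{q(x_1+x_2)}4\Big)^2\\
&\qquad=\frac{q(3q-2)}{16}(x_1-x_2)^2\ \ge\ 0 .
\end{align*}
Let $T$ be the first time at which $Y^1=0$ or $Y^2=2\pi$. Then $M_t\to0$ as
$t\uparrow T$. Up to time $\tau\wedge T\le\log(1/r)$, the process $M$ is
dominated by an integrable multiple of $\exp(|s|\sup_{t\le\log(1/r)}|W_t|)$.
Optional stopping gives $E[M_\tau;\tau<T]\ge M_0$. Since
$\{\tau<T\}=\mathcal G$ and $M_\tau\le Cr^{-\lambda}e^{s\theta}\Delta^\chi$,
the lower bound follows. For $k=2$ the same argument applies to the local
martingale $e^{\lambda t+sW_t}F(Y_t)$.
\end{proof}

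We now transfer these bounds to an annulus of fixed, large ratio.

\begin{lemma}\label{block}
Fix real $s$, $\varepsilon>0$ and $\delta>0$. For all large enough $u$,
\[
\liminf_{a\to\infty}Z_s(a,ua)\ge u^{-\lambda-\varepsilon},\qquad
\limsup_{a\to\infty}Z_s^\delta(a,ua)\le u^{-\lambda+\varepsilon}.
\]
\end{lemma}

\begin{proof}
It suffices to prove this with $C\varepsilon$ in place of $\varepsilon$. Put
$b=ua$ and $R=20b$. Run the exploration path in the disc of radius $R$ from
$R$ to $-R$, with black upper boundary and white lower boundary. Positions in
this disc are rescaled by $1/R$.

Choose $r\in[1/(400u),1/(200u)]$ such that the hitting time $\tau$ is almost
surely continuous in the radius at $r$. By monotonicity, almost every $r$ will
do. Stop the exploration on reaching radius $r$, and let $\theta_R$ be its
winding angle. By (F4) we may couple these paths with SLE$_6$ so that, almost
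surely, the stopped paths converge and $\theta_R\to\theta$ on
$\{\tau<\infty\}$. On $\{\tau=\infty\}$ they eventually miss $\{|z|\le r\}$.

The part of the stopped path before its last visit to the boundary has bounded
winding angle, and the rest is an interface path. Hence
$|\theta_R|\le CX[rR,R]$. The exploration runs inwards, so we use Lemma
\ref{sle} with $-s$, noting that $\lambda$ is even. We take
$\Lambda=|\lambda|+1$ in \eqref{negl}, with $\varepsilon$ small.

\emph{Lower bound.} Let $\mathcal F$ be the event that the exploration reaches
radius $r$ and that $k-2$ disjoint black paths join $\{|z|\ge1/2\}$ to
$\{|z|\le r\}$ avoiding the revealed hexagons. On $\mathcal F$, take the part
of the stopped path from its last visit to $\partial B(b)$ until its next
visit to $\partial B(a)$. Reversed, this is a $\sigma$-good interface of
$A(a,b)$, where $\sigma$ has $k-1$ black entries and one white entry. By Lemma
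\ref{wind}(a), its winding angle differs from $-\theta_R$ by at most
$C(X[rR,a]+X[b,R])$, a sum over boundedly many scales. By \eqref{negl} and
\eqref{vZ},
\begin{equation}\label{low}
E[e^{-s\theta_R};\mathcal F]\le u^{C\varepsilon}Z_s(a,b)+u^{-\Lambda}.
\end{equation}

Let $k\ge3$ and suppose that $\mathcal G$ occurs. Let $w_0$ be the midpoint of
$g(I)$. Consider the quad $V=\{w\in\D:\operatorname{Re}(w/w_0)>0\}$ whose ends
are $g(I)$ and the segment $w_0[-i/64,i/64]$. Its ends are at extremal
distance at most $\pi^{-1}\log(1/\Delta)+C$. By Koebe's theorem
$g(D(0,r/2))\supset D(0,1/32)$. So for small $\eta$, the quad
$g^{-1}((1-\eta)V)$ is compactly contained in $D_\tau$ and has one end in
$\{|z|>1/2\}$ and the other in $D(0,r/2)$. For large $R$ it contains no
revealed hexagon. By (F5), the conditional probability of $\mathcal F$ given
the stopped path has lower limit at least $c\Delta^\chi$. This is trivially
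true for $k=2$ as well. Fatou's lemma and Lemma \ref{sle} give
$\liminf E[e^{-s\theta_R};\mathcal F]\ge cu^{-\lambda}$, and \eqref{low}
proves the lower bound.

\emph{Upper bound.} Let $\Gamma$ be present in $A(a,b)$ with $\delta$-isolated
tips. As in Lemma \ref{glue}, at a cost $c(\delta)$ we prolong its curves along
corridors of bounded winding angle, as follows.
\begin{itemize}
\item The curve $\gamma_1$ goes outwards to the starting point of the
exploration, away from $D(-1,3/4)$. Its flanks land on the boundary arcs of
their own colors.
\item The other curves go outwards to $I$.
\item All curves go inwards to radius $r/4$.
\end{itemize}
The exploration then runs backwards along $\gamma_1$, so that
$\theta_R=-\theta(\gamma_1)+O(1)$. Moreover, the following event $\mathcal F'$
occurs: the exploration reaches radius $r$ without entering $D(-1,3/4)$, and
$k-2$ disjoint monochromatic paths join $I$ to $\{|z|\le r/4\}$ avoiding the
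revealed hexagons. These paths lie in the left flanks of
$\gamma_2,\dots,\gamma_{k-1}$. The number of present families is at most
$X_j^p$ for any $j$ with $2a\le2^j\le b/4$. Summing over $\Gamma$ and using
\eqref{negl}, we get
\begin{equation}\label{up}
Z_s^\delta(a,b)\le
C(\delta)\big(u^{\varepsilon}E[e^{-s\theta_R};\mathcal F']+u^{-\Lambda}\big).
\end{equation}
Let $p_R$ be the conditional probability of $\mathcal F'$ given the stopped
path. Outside $\mathcal G'$ it vanishes for large $R$. We claim that
\begin{equation}\label{rough}
\limsup_{R\to\infty}p_R\le C\Delta^\chi\quad\text{on }\mathcal G' .
\end{equation}
For fixed $u$ the variables $e^{-s\theta_R}$ are bounded in $L^2$. So
\eqref{up}, \eqref{rough} and Lemma \ref{sle} give the upper bound.

To prove \eqref{rough}, we may assume that $k\ge3$ and $\Delta<1/100$. Let
$\Omega_R$ be the component of $0$ in the discrete disc minus the revealed
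hexagons, and let $g_R:\Omega_R\to\D$ be its normalized conformal map. The
domains $\Omega_R$ converge to $D_\tau$ in the Carath\'eodory sense, so
$g_R^{-1}\to g^{-1}$ locally uniformly. By the Beurling estimate (see
\cite{P}), curves of small diameter in $\Omega_R$ have images of small
diameter, uniformly in $R$. In particular the image of the discrete arc $I$
converges to $g(I)$. For small $\eta$, consider the quads
\[
S:=\{w\in\D:\Delta<|w-w_0|<\tfrac14\},\qquad
S':=\{w:|w|<1-\eta,\ 2\Delta<|w-w_0|<\tfrac18\},
\]
whose ends are the arcs centered at $w_0$. The Schwarz lemma gives
$|g_R|\le1/2$ on $D(0,r/4)$. Hence the $k-2$ paths cross $Q:=g_R^{-1}(S)$. By
(F3), at the cost of a factor $2^{k-2}$, we may take them all black. By the
Beurling estimate, the top--bottom curves of $Q$ have diameter bounded below
uniformly in $R$.

For large $R$, the two sides of $Q':=g_R^{-1}(S')$ are within distance
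$o_\eta(1)$ of $\partial\Omega_R$, where $o_\eta(1)\to0$ as $\eta\to0$. Join
each of their points to a nearest point of $\partial\Omega_R$ by a segment.
The images of these segments under $g_R$ are small. So for small $\eta$ the
segments form two disjoint subsets $\mathcal C_-$ and $\mathcal C_+$ of $Q$,
attached to its left and right sides and away from its ends. Apply Lemma
\ref{collar} to $\mathcal C_+$, and then to $\mathcal C_-$ in the part of $Q$
on the left of $\mathcal C_+$. Up to an error $o_\eta(1)$, the $k-2$ crossings
can be chosen to avoid both sets. Such a crossing separates the two sides of
$Q'$, so it contains a crossing of $Q'$.

For large $R$, each crossing of $Q'$ crosses a fixed quad that is slightly
shorter and wider than $g^{-1}(S')$. The ends of that quad are at extremal
distance at least $\pi^{-1}\log(1/(20\Delta))$. By (F5),
$\limsup p_R\le C\Delta^\chi+o_\eta(1)$, which proves \eqref{rough}.
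\end{proof}

For a family in $A(l,m)$, let $\Theta_n$ be the rounded winding angle
$\tilde\theta$ of $\gamma_1$ up to its first visit to $\partial B(n)$. Define
\[
\varphi(s)=\varphi_{n,m}(s):=\mu_{l,m}[e^{s\Theta_n}].
\]

\begin{lemma}\label{real}
For every real $s$, $\varphi(s)=n^{3s^2/k^2+o(1)}$, uniformly in $m\ge n$.
\end{lemma}

\begin{proof}
Let $S(n,m):=\sum_\Gamma w(\Gamma)e^{s\Theta_n}$, summed over families in
$A(l,m)$. It suffices to show that
$S(n,m)=n^{-\lambda(s)+o(1)}\alpha(n,m)$, and then to divide by the case
$s=0$. Fix a small $\varepsilon>0$. Below, the constants multiplying
$\varepsilon$ depend only on $k$, $l$ and $s$, and $\Lambda=|\lambda|+1$.

Let $M$ be a large power of $8$. Consider the radii $a=8^ir\le M^\eta r$ and
$b=8^{-i}Mr\ge M^{1-\eta}r$, for $i\ge1$. By \eqref{negl}, we can choose
$\eta\in(0,\varepsilon)$ so that
\[
\{X[r,M^\eta r]+X[M^{1-\eta}r,Mr]>\varepsilon\log M\}
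\]
is negligible. The events of Lemma \ref{isol} at these radii are independent.
So for small $\delta$, chosen independently of $M$, it is also negligible that
they occur at all the radii $a$, or at all the radii $b$. On the remaining
configurations, every present family has a restriction to some $A(a,b)$ with
$\delta$-isolated tips. By Lemma \ref{wind}(a), for large $r$,
\[
Z_s(r,Mr)\le CM^{-\Lambda}+M^{C\varepsilon}\sum_{a,b}Z_s^\delta(a,b).
\]
There are $O(\log^2M)$ pairs $(a,b)$. Lemma \ref{block} now shows that, for
$M$ large and $r\ge r_0(M)$,
\begin{equation}\label{two}
Z_s(r,Mr)\le M^{-\lambda+C\varepsilon},\qquad
\max_{a,b}Z_s^\delta(a,b)\ge M^{-\lambda-C\varepsilon}.
\end{equation}

Set $r_i=r_0M^i$, and restrict a family in $A(l,m)$ to each annulus
$A(r_i,r_{i+1})$ contained in $B(n)$. By Lemma \ref{wind}(a), $\Theta_n$
differs from the sum of the winding angles of the restricted first curves by
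at most $C\sum_{j\in\mathcal J}(1+X_j)$, where
$|\mathcal J|\le C\log n/\log M+O_M(1)$. If $M$ is large, \eqref{negl} applies
with $u=n/l$. The exceptional event and the bound $X[l,n]$ depend only on
$B(Cn)$. So that event contributes at most
$n^{-\Lambda}\alpha(Cn,m)\le Cn^{-\Lambda}\alpha(n,m)$. By independence of the
annuli and \eqref{two},
\[
S(n,m)\le\Big(Cn^{-\Lambda}+n^{C\varepsilon}\prod_iZ_s(r_i,r_{i+1})\Big)
\alpha(n,m)\le n^{-\lambda+C\varepsilon}\alpha(n,m)
\]
for large $n$.

For the lower bound, restriction shows that $S(n,m)$ is nonincreasing in $m$.
So we may assume $m\ge4K_0n$. By Lemma \ref{isol} and \eqref{local}, if
$\delta$ is small, the families in $A(4n,m)$ with $\delta$-isolated inner tips
have total weight at least $c\,\alpha(n,m)$. For the same reason there is a
family in $A(l,r_0)$ with $\delta$-isolated outer tips. In each annulus
$A(r_i,r_{i+1})\subset B(n)$, take the pair $(a,b)$ attaining the maximum in
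\eqref{two}. Join all these families by repeated use of Lemma \ref{glue}. The
pieces are recovered from the joined family as its restrictions. Each junction
changes the winding angle by $O(1)$ and, except for the last one, costs at
most a factor $c(\delta)M^{-2\beta'\varepsilon}$. Since $\delta$ was fixed
before $M$, we obtain $S(n,m)\ge n^{-\lambda-C\varepsilon}\alpha(n,m)$ for
large $n$.
\end{proof}

We turn to the renewal structure. Fix a large $K$, then a small $\delta$, then
a large $\rho_0$. Let $n_j:=n(4K^2)^{j-J}$, and call $A_j:=A(n_j/K,Kn_j)$ the
$j$th \textbf{block}. Choose the integer $J$ so that the blocks contained in
$A(\rho_0,m)$ are $A_1,\dots,A_{j_*}$. Then $n_J=n$, $J\le C\log n$ and
$J\le j_*+1$. Consecutive blocks are separated by an annulus of ratio $4$.
Write $\mu^0:=\mu_{l,m}$ and $\mu^i:=\mu_{n_{i+1}/K,\,m}$ for $1\le i<j_*$.

Let $\Gamma^j$ be the restriction of a family $\Gamma$ to $A_j$. We call $j$ a
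\textbf{cut} if all tips of $\Gamma^j$ are $\delta$-isolated and the parts of
the curves before and after $\Gamma^j$ do not meet $\partial B(n_j)$.

\begin{lemma}\label{cuts}
The constants can be chosen so that, for $0\le i<j_*$ and
$\mathcal J\subset\{i+1,\dots,j_*\}$,
\[
\mu^i(\mathcal J\text{ contains no cut})\le100^{-|\mathcal J|}.
\]
\end{lemma}

\begin{proof}
The curve $\partial B(n_j)$ divides $A_j$ into two rings. If a curve meets
$\partial B(n_j)$ before or after $\Gamma^j$, it crosses one ring three times.
That ring then has at least $p+2>k$ interfaces, hence more than $k$ disjoint
arms. So if $j$ is not a cut, the following event $\mathcal E_j$, determined
by $A_j$, occurs: both rings have arms of type $\sigma^*$, and either one ring
has more than $k$ disjoint arms or some present family in $A_j$ has a tip that
is not $\delta$-isolated. By \eqref{CS}, Lemma \ref{isol} and (F1),
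\[
P(\mathcal E_j)\le\varepsilon_0\,\alpha(n_j/K,Kn_j),\qquad
\varepsilon_0:=C(K^{-c}+\delta^cK^{2\beta}).
\]
Use independence, and apply quasi-multiplicativity at the $2|\mathcal J|$
boundaries of the blocks. Given the arm event in the whole annulus,
$\bigcap_{j\in\mathcal J}\mathcal E_j$ has conditional probability at most
$(C\varepsilon_0)^{|\mathcal J|}$, with $C$ independent of $K$ and $\delta$.
By \eqref{CS} its $\mu^i$-probability is at most
$C(C\varepsilon_0)^{|\mathcal J|/2}$. Take $K$ large and then $\delta$ small.
\end{proof}

At a cut $j$, the part of $\Gamma$ before $\Gamma^j$ uses only hexagons in
$B(n_j)$, and the part after it uses only hexagons outside $B(n_j)$. The
conditions defining a family therefore constrain each part separately, given
$\Gamma^j$. The weight $w(\Gamma)$ is $w(\Gamma^j)$ times one factor for each
part, namely $2^{-h}$, where $h$ counts the hexagons of that part outside
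$H(\Gamma^j)$. Consequently, given the set of cuts and the restrictions to
them, the pieces between consecutive cuts are independent.

Suppose that $j$ and $j+1$ are both cuts, with restrictions $x$ and $y$. Call
the piece between them a \textbf{link}. The weight of a link is its
conditional probability given that $x$ and $y$ are present. Different links
are incompatible, so their total weight $T(x,y)$ is at most $1$. Let
$T_0(x,y)$ be the total weight of the links whose first curve has
$\tilde\theta=0$. By Lemma \ref{glue}, $T_0(x,y)\ge c_1$ for a constant
$c_1>0$. If the link is of this kind, declare $j$ a \textbf{renewal} with
probability $c_1/T_0(x,y)$, using an independent coin. We also count $0$ and
$j_*$ as renewals.

The total weight of a renewal at $j$, given $x$ and $y$, is exactly $c_1$,
whatever $x$ and $y$ are. So given a renewal at $j\in[1,j_*)$, the part of
$\Gamma$ up to the outer tips of $x$ is independent of the part starting from
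the inner tips of $y$. The latter has law
$P_j:=\mu^j(\cdot\,|\,j+1\text{ is a cut})$. Put $P_0:=\mu^0$. It follows that
the renewals form a Markov chain.

A link at a renewal does not meet $\partial B(n)$, so it contributes $0$ to
$\Theta_n$. Thus $\Theta_n$ is a sum of increments, one for each piece between
consecutive renewals. They are independent given the renewals, and they vanish
for pieces that start at a renewal $i\ge J$. Under $P_i$, let $i^+$ be the next
renewal and $\xi$ the first increment. Let $G(i,j)$ be the probability that
the chain started at $i$ visits $j$.

\begin{lemma}\label{renew}
There are $c,C,\eta>0$, independent of $n$ and $m$, such that for
$0\le i<j\le j_*$,
\begin{equation}\label{ren}
E_i[e^{\eta|\xi|};i^+=j]\le Ce^{-c(j-i)},\qquad
|G(i,j)-G(i+1,j)|\le Ce^{-c(j-i)}.
\end{equation}
\end{lemma}

\begin{proof}
The conditioning in $P_i$ has probability at least $99/100$. Given the cuts
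and the restrictions to them, each $j$ such that $j$ and $j+1$ are cuts is a
renewal independently, with probability $c_1/T(x,y)\ge c_1$. With Lemma
\ref{cuts}, this gives $G(i,j)\ge c_1/2$.

Among $t+1$ consecutive blocks, more than $t/4$ fail to be cuts with
probability at most $C2^t100^{-t/4}$. Otherwise at least $t/2$ pairs of
neighboring blocks are both cuts. Hence
\begin{equation}\label{jump}
P_i(i^+>i+t)\le Ce^{-ct}.
\end{equation}
On $\{i^+=j\}$, Lemma \ref{wind}(a) bounds $|\xi|$ by $CX[a,b]$ for an
interval with $\log(b/a)\le C(j-i)$. By \eqref{local} and Lemma
\ref{wind}(b), $E_i[e^{|\xi|};i^+=j]\le e^{C(j-i)}$. H\"older's inequality and
\eqref{jump} give the first bound in \eqref{ren} for small $\eta$.

For the second bound, couple chains started at $i$ and $i+1$ in rounds. In
each round, run the chain that is behind until it reaches or passes the other.
With probability at least $c_1/2$ they meet, and from then on they move
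together. The overshoot $O$ satisfies $P(O>t)\le Ce^{-ct}$, by summing
\eqref{jump} over the position before the last jump. So for small $\eta'$ we
have $E[e^{\eta'O};O>0]\le1-c_1/4$ in every round, whatever the past. The
meeting point is $i+1$ plus the sum of the overshoots, so its distance from
$i$ has a uniform exponential tail. If it is at most $j$, either both chains
visit $j$ or neither does.
\end{proof}

\begin{lemma}\label{zero}
There are $s_0,C>0$, independent of $n$ and $m$, such that $\varphi$ has no
zero in the complex disc $|s|\le s_0$, and $|\log\varphi(s)|\le C\log n$ there.
\end{lemma}

\begin{proof}
Let $\varphi_i(s)$ be the $P_i$-expectation of the exponential of $s$ times the
sum of all increments, and put $\varphi_{j_*}=1$. Then $\varphi_0=\varphi$,
and $\varphi_i=1$ for $i\ge J$. By the renewal property,
\[
\varphi_i=\sum_{j>i}P_i(i^+=j)\varphi_j+e_i,\qquad
e_i:=\sum_{j>i}E_i[e^{s\xi}-1;i^+=j]\,\varphi_j .
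\]
Iterating gives $\varphi_i=1+\sum_{i\le j<j_*}G(i,j)e_j$. For $|s|\le\eta/2$,
\eqref{ren} gives $|e_i|\le C|s|\sum_{j>i}e^{-c(j-i)}|\varphi_j|$. Subtract
the formulas for $i$ and $i+1$ and use \eqref{ren} again. For some
$c_2\in(0,1)$ we get
\begin{equation}\label{diff}
|\varphi_i-\varphi_{i+1}|\le C|s|\sum_{j>i}e^{-2c_2(j-i)}|\varphi_j| .
\end{equation}
We show by downward induction that
$|\varphi_i/\varphi_{i+1}-1|\le1-e^{-c_2}$. If this holds for all larger
indices, then $\varphi_{i+1}\ne0$ and
$|\varphi_j|\le e^{c_2(j-i-1)}|\varphi_{i+1}|$ for $j>i$. So \eqref{diff}
gives $|\varphi_i/\varphi_{i+1}-1|\le C|s|$, which closes the induction if
$s_0$ is small. Thus $\varphi$ is a product of at most $J\le C\log n$ analytic
factors, each within $1-e^{-c_2}$ of $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to consider an arbitrary sequence $m=m(n)\ge n$. By Lemma
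\ref{zero}, the analytic functions $\log\varphi(s)/\log n$ are uniformly
bounded on $|s|\le s_0$. By Lemma \ref{real}, they converge to $3s^2/k^2$ for
real $s$. By Vitali's theorem, they converge with all their derivatives on
$|s|\le s_0/2$. Let $b_n^2$ be the variance of $\Theta_n$ under $\mu_{l,m}$.
Then
\begin{equation}\label{cum}
b_n^2=\Big(\frac6{k^2}+o(1)\Big)\log n,\qquad
\log\varphi(s)=s\,\mu_{l,m}[\Theta_n]+\frac{b_n^2s^2}2+O(|s|^3\log n).
\end{equation}
Hence, for $|t|\le cb_n$, the characteristic function of
$(\Theta_n-\mu_{l,m}[\Theta_n])/b_n$ differs from $e^{-t^2/2}$ by at most
$C|t|^3b_n^{-1}e^{-t^2/4}$. By Esseen's smoothing inequality
\cite[Chapter XVI]{F}, its distribution function is uniformly within $C/b_n$
of $\Phi$.

Reflection in the line $\arg z=\pi/6$ preserves the boxes and the weight
$v(\gamma)$, and it changes the sign of winding angles. So the mean of
$\Theta_n$ under $v/\sum v$ is $O(1)$. By Lemma \ref{switch}, the two means
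differ by at most $Cm^{-c}(|\mu_{l,m}[\Theta_n]|+b_n)$. Therefore
$\mu_{l,m}[\Theta_n]=O(1)$.

Now condition on $\cA_\sigma(l,m)$ and select a $\sigma$-good interface as in
Lemma \ref{switch}. Its law has density $1+O(n^{-c})$ with respect to the law
of $\gamma_1$ under $\mu_{l,m}$. Its part up to the first visit to
$\partial B(n)$ is an interface of $A(l,n)$, whose winding angle differs from
$\theta_n$ by at most $C$. It follows that $E[\theta_n]=O(1)$, that
$a_n=b_n+O(1)$, and that
\[
\log E[e^{s\theta_n}]=\log\varphi(s)+O(|s|)+O(n^{-c})\qquad(s\in\mathbb R).
\]
This proves (i) and, with Lemma \ref{real}, (iii). Part (ii) follows as well,
since a shift by $O(1)$ and the replacement of $b_n$ by $a_n$ change the normal
approximation by $O(1/b_n)$.

For (iv), pass to a subsequence along which $x_n/\log n$ converges. For every
real $t$,
\[
\log E\Big[\exp\Big(\frac{tx_n}{\log n}\,\theta_n\Big)\Big]
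=\Big(\frac{3t^2}{k^2}+o(1)\Big)\frac{x_n^2}{\log n}.
\]
If the limit of $x_n/\log n$ is zero, this follows from \eqref{cum}. If it is
positive, it follows from (iii), where the convergence is locally uniform in
$s$ by convexity. By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ},
$\theta_n/x_n$ satisfies a large deviation principle with speed
$x_n^2/\log n$ and rate function $k^2y^2/12$. This gives (iv).
\end{proof}

\begin{proof}[Proof of Corollary \ref{iic}]
For fixed $n$, the variable $\theta_n$ depends on finitely many sites and
takes finitely many values. Its law under $\nu_\sigma$ is thus a limit, in
total variation, of its laws under $P(\cdot\,|\,\cA_\sigma(l,m))$. The
estimates of Theorem \ref{main} are uniform in $m$, so they pass to the limit.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} M. Aizenman, On the number of incipient spanning clusters.
\emph{Nuclear Phys. B} 485 (1997).
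\bibitem{ADA} M. Aizenman, B. Duplantier and A. Aharony, Path-crossing
exponents and the external perimeter in 2D percolation.
\emph{Phys. Rev. Lett.} 83 (1999).
\bibitem{AN} K. B. Athreya and P. Ney, A new approach to the limit theory of
recurrent Markov chains. \emph{Trans. Amer. Math. Soc.} 245 (1978).
\bibitem{BN} V. Beffara and P. Nolin, On monochromatic arm exponents for 2D
critical percolation. \emph{Ann. Probab.} 39 (2011).
\bibitem{BLLP} N. Berestycki, M. Lis, M. Liu and E. Peltola, Uniform spanning
trees and random matrix statistics. arXiv:2512.20540.
\bibitem{Bryc} W. Bryc, A remark on the connection between the large deviation
principle and the central limit theorem. \emph{Statist. Probab. Lett.} 18
(1993).
\bibitem{CN} F. Camia and C. M. Newman, Critical percolation exploration path
and SLE$_6$: a proof of convergence. \emph{Probab. Theory Related Fields} 139
(2007).
\bibitem{DS} M. Damron and A. Sapozhnikov, Outlets of 2D invasion percolation
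and multiple-armed incipient infinite clusters. \emph{Probab. Theory Related
Fields} 150 (2011).
\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and
Applications}, 2nd ed. Springer, 1998.
\bibitem{DB} B. Duplantier and I. Binder, Harmonic measure and winding of
conformally invariant curves. \emph{Phys. Rev. Lett.} 89 (2002).
\bibitem{F} W. Feller, \emph{An Introduction to Probability Theory and Its
Applications}, Vol. II, 2nd ed. Wiley, 1971.
\bibitem{GPS} C. Garban, G. Pete and O. Schramm, Pivotal, cluster, and
interface measures for critical planar percolation.
\emph{J. Amer. Math. Soc.} 26 (2013).
\bibitem{HPW} C. Huang, E. Peltola and H. Wu, Multiradial SLE with spiral:
resampling property and boundary perturbation. arXiv:2509.22045.
\bibitem{J} V. J{\o}rgensen, On an inequality for the hyperbolic measure and
its applications in the theory of functions. \emph{Math. Scand.} 4 (1956).
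\bibitem{K} H. Kesten, Scaling relations for 2D-percolation.
\emph{Comm. Math. Phys.} 109 (1987).
\bibitem{LSW} G. F. Lawler, O. Schramm and W. Werner, Values of Brownian
intersection exponents II: plane exponents. \emph{Acta Math.} 187 (2001).
\bibitem{N} P. Nolin, Near-critical percolation in two dimensions.
\emph{Electron. J. Probab.} 13 (2008).
\bibitem{P} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}.
Springer, 1992.
\bibitem{R} D. Reimer, Proof of the van den Berg--Kesten conjecture.
\emph{Combin. Probab. Comput.} 9 (2000).
\bibitem{Sch} O. Schramm, Scaling limits of loop-erased random walks and
uniform spanning trees. \emph{Israel J. Math.} 118 (2000).
\bibitem{SS} O. Schramm and S. Smirnov, On the scaling limits of planar
percolation. \emph{Ann. Probab.} 39 (2011).
\bibitem{Smi} S. Smirnov, Critical percolation in the plane: conformal
invariance, Cardy's formula, scaling limits.
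\emph{C. R. Acad. Sci. Paris S\'er. I Math.} 333 (2001).
\bibitem{SW} S. Smirnov and W. Werner, Critical exponents for two-dimensional
percolation. \emph{Math. Res. Lett.} 8 (2001).
\bibitem{WW} B. Wieland and D. B. Wilson, Winding angle variance of
Fortuin--Kasteleyn contours. \emph{Phys. Rev. E} 68 (2003), 056101.
\bibitem{Y13} C.-L. Yao, A CLT for winding angles of the arms for critical
planar percolation. \emph{Electron. J. Probab.} 18 (2013), no. 85.
\bibitem{Y18} C.-L. Yao, Multi-arm incipient infinite clusters in 2D: scaling
limits and winding numbers. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}
54 (2018).
\end{thebibliography}

\end{document}
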